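# Exceedance Dependence in High Dimensions: The Critical Dimension for Gaussian Approximation under Strong Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dimension up to which the central limit theorem over hyperrectangles holds for a time series with strong mixing coefficients of order $k^{-a}$, $a>1$. For $n$ observations with subexponential coordinates, the critical dimension is $n^{2a}$, up to logarithmic factors. Below it, the Gaussian approximation and the block multiplier bootstrap are valid under arbitrary cross-sectional dependence. Above it, we construct stationary series with independent, bounded coordinates for which the approximation error tends to one and the bootstrap coverage tends to zero. Bounding the coordinates separately by the Fuk–Nagaev inequality reaches only dimension $n^{(a-1)/2}$. Our approach measures dependence by standardised covariances of exceedance indicators, as quantile coherency does.

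## 1. Dependence that only many series can reveal

Simultaneous inference on many means usually replaces a normalised sum of $n$ random vectors in $\mathbb R^d$ by a Gaussian vector with the same covariance matrix. For independent observations this is justified even when $d$ is exponentially large in a power of $n$; see Chernozhukov, Chetverikov and Kato (2013, 2017). For time series, a standard substitute for independence is strong mixing at a polynomial rate, $\alpha(k)=O(k^{-a})$ with $a>1$. This suffices in every fixed dimension. How fast the dimension may then grow has, to our knowledge, remained open. We show that the boundary lies at $d\approx n^{2a}$.

Our measure of dependence resembles the quantile coherency of Baruník and Kley (2019). They replace variables by indicators of threshold crossings and study standardised covariances of these indicators. This exposes tail dependence that ordinary covariances miss. We study similar covariances for partial sums, whose extreme tails govern the maximum of $d$ sample means.

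An informal example shows where the exponent comes from. Take $d$ independent series and split the sample into two halves, with a gap of length comparable to $n$ between them. For one series, let $E$ and $F$ be the events that the respective half sums exceed their $(1-d^{-1/2})$-quantiles. If $\mathfrak r$ is the covariance of the two indicators divided by $\{\mathbb P(E)\mathbb P(F)\}^{1/2}$, then
$$d\,\mathbb P(E\cap F)=1+\mathfrak r\sqrt d .$$
The left side is the expected number of series that are extreme in both halves. If $\mathfrak r$ has the order $n^{-a}$ of the mixing coefficient, dependence becomes visible at $d=n^{2a}$. Two things have to be shown to turn this into a theorem. Strong mixing must be made to control $\mathfrak r$ for rare events, which it does not do directly. One must also rule out an earlier failure caused by pairs of coordinates or by shorter time scales.

Section 2 defines the quantities studied, and Section 3 discusses the approach and related work. Section 4 states the main results, which Section 5 applies to confidence intervals. Section 6 concludes. The counterexample is constructed in Section S1, and all proofs are in Section S2.

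## 2. High-dimensional sums, their Gaussian approximation and its estimator

Let $X_1,\dots,X_n$ be centred random vectors in $\mathbb R^d$, with $n\ge3$, and put $L:=\log n$. Their joint law may depend on $n$ and need not be stationary. We write $|x|$ for the maximum norm and $|x|_1$, $|x|_2$ for the $\ell^1$ and Euclidean norms. In these norms and in inner products, matrices and tensors are read as vectors. To *clip* a vector at $b$ means to project each coordinate onto $[-b,b]$.

For an interval $I\subset\{1,\dots,n\}$ with $\#I$ elements, let $S_I:=\sum_{t\in I}X_t$. Put
$$S_n:=\sum_{t=1}^nX_t,\qquad W_n:=n^{-1/2}S_n,\qquad \Sigma_n:=\operatorname{Cov}(W_n),\qquad G_n\sim N(0,\Sigma_n).$$
For random vectors $U,U'$, or their laws, define
$$\Delta(U,U'):=\sup_R\big|\mathbb P(U\in R)-\mathbb P(U'\in R)\big|,$$
where $R$ ranges over products of $d$ closed intervals. The error of the Gaussian approximation is $\Delta_n:=\Delta(W_n,G_n)$.

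For $\sigma$-fields $\mathcal A,\mathcal B$, let
$$\alpha(\mathcal A,\mathcal B):=\sup_{E\in\mathcal A,\,F\in\mathcal B}|\mathbb P(E\cap F)-\mathbb P(E)\mathbb P(F)|.$$
The strong mixing coefficients are
$$\alpha(k):=\sup_m\alpha\big(\sigma(X_t:t\le m),\sigma(X_t:t\ge m+k)\big).$$
The standardised covariance of two events is
$$\mathfrak r(E,F):=\frac{\mathbb P(E\cap F)-\mathbb P(E)\mathbb P(F)}{\{\mathbb P(E)\mathbb P(F)\}^{1/2}},\qquad 0/0:=0.$$

To estimate $\Sigma_n$, choose a block length $\ell$. Let $B_1,\dots,B_m$ be the sums over the first $m:=\lfloor n/\ell\rfloor$ consecutive blocks, let $\bar B$ be their average, and set
$$\hat\Sigma_n:=\frac1n\sum_{i=1}^m(B_i-\bar B)(B_i-\bar B)'.$$
The block multiplier bootstrap with Gaussian weights samples from $N(0,\hat\Sigma_n)$. We write $\Delta_n^*:=\Delta(N(0,\hat\Sigma_n),G_n)$, computed conditionally on the data.

## 3. Discussion of the problem and of the approach

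High-dimensional Gaussian approximation has been extended to time series in several directions. Zhang and Wu (2017) and Zhang and Cheng (2018) use functional dependence measures, which require a representation by independent innovations. Chernozhukov, Chetverikov and Kato (2019) treat $\beta$-mixing sequences. There, whole blocks can be coupled with independent copies at a cost that does not depend on $d$, so polynomial mixing rates are compatible with exponentially large dimensions.

Strong mixing provides no such coupling. Chang, Chen and Wu (2024) prove a central limit theorem over hyperrectangles under strong mixing, but require $\alpha(k)$ to decay like $\exp(-ck^\gamma)$ for some $c,\gamma>0$; see also Hill (2025) for the geometric case. When polynomial rates are admitted, maxima are usually controlled by a moment or tail inequality for each coordinate; cf. Fan, Masini and Medeiros (2023). For bounded variables, the Fuk–Nagaev inequality of Rio (2017, Chapter 6) contains a term of order $nx^{-1-a}$ at level $x$. Summing it over the coordinates at $x\approx\sqrt n$ requires $d\ll n^{(a-1)/2}$. For $a=2$, this allows about $\sqrt n$ series, whereas the critical number is about $n^4$.

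Standardised covariances of exceedance indicators also underlie the quantilogram of Linton and Whang (2007) and the cross-quantilogram of Han, Linton, Oka and Whang (2016). The fact we use about them is Lemma S1: once an event of probability at most $p$ is removed from each of two $\sigma$-fields, all remaining events satisfy $|\mathfrak r|\le8\alpha/p$. The removed events are the same for all coordinates, so their probability is not multiplied by $d$. Applying this repeatedly to exceedances of partial sums gives a Fuk–Nagaev inequality in every polynomial dimension (Theorem 3).

The dimension then matters at one place in Lindeberg's method. A covariance bound controls the first-order term by a multiple of $\alpha\sqrt d$. The same bound would give $\alpha d$ for the second-order term, and so would stop at $d=n^a$. We instead average the second-order term over neighbouring blocks, using the exceedance bound in dimension $d^2$.

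Several ingredients are borrowed. Lemma S1 follows from Grothendieck's theorem, which Le, Levina and Vershynin (2017) use in a similar way to discard rows and columns of random matrices. The vector covariance inequality in that lemma goes back to Dehling and Philipp (1982). Mixing conditions that combine a correlation bound with a small exceptional part were studied by Bradley and Peligrad (1986). Splitting a large sum into successive exceedances is the device of Hoffmann-Jørgensen (1974). Treating the second-order term by a law of large numbers for squares is familiar from martingale limit theory; see McLeish (1974).

## 4. Asymptotic properties of the Gaussian approximation

We use three assumptions, on which we comment at the end of the section.

**Assumption 1.** There are $A<\infty$ and $a>1$ such that $\alpha(k)\le Ak^{-a}$ for all $k\ge1$.

**Assumption 2.** There is $B<\infty$ such that $\mathbb E\exp(|X_{tj}|/B)\le2$ for all $t,j$.

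**Assumption 3.** There is $\sigma_0>0$ such that every diagonal entry of $\Sigma_n$ is at least $\sigma_0^2$.

The main result consists of an upper bound and a matching counterexample.

**Theorem 1.** *Under Assumptions 1–3,*
$$\Delta_n\le C(\log n)^{3/2}\Big(\frac d{n^{2a}}\Big)^{c},$$
*where $c>0$ depends only on $a$, and $C$ only on $a,A,B,\sigma_0$.*

**Theorem 2.** *Let $a>1$. Suppose that $d=d_n$ satisfies $d/(n^{2a}\log^2n)\to\infty$ and $d\le n^s$ for some fixed $s$. For every sufficiently large $n$ there is a centred, strictly stationary sequence $(X_t)_{t\in\mathbb Z}$ in $\{-1,1\}^d$, with independent and identically distributed coordinate processes, such that:*

1. *$\alpha(k)\le k^{-a}$ for all $k\ge1$;*
2. *$\Sigma_n=\sigma_n^2I_d$ with $|\sigma_n^2-1|\le1/n$;*
3. *for some numbers $y_n$, $\mathbb P(|G_n|\le y_n)\to1$ and $\mathbb P(|W_n|\le y_n)\to0$.*

*In particular, $\Delta_n\to1$.*

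Thus $\Delta_n\to0$ whenever $d\le n^{2a}/(\log n)^{2/c}$, while the approximation can fail completely at $d=\lceil n^{2a}\log^3n\rceil$. Failure in all larger dimensions follows by repeating coordinates. Consequently, the condition $\limsup\log d/\log n\le s$ guarantees the central limit theorem under Assumptions 1–3 if and only if $s<2a$.

The proof of Theorem 1 uses the following inequality, which holds on both sides of the critical dimension.

**Theorem 3.** *Let Assumptions 1 and 2 hold, and let $1<a'<a$ and $s>0$. There is a constant $C=C(a,a',A,B,s)$ such that, if $d\le n^s$, then*
$$\mathbb E\big(|S_n|-x\big)_+\le Cnx^{-a'}\qquad\text{for all }x\ge C\sqrt{n\log n}.$$

It follows that $\mathbb P(|S_n|>2x)\le Cnx^{-1-a'}$. Up to an arbitrarily small loss in the exponent, this is the polynomial term of the Fuk–Nagaev inequality for a single coordinate. It also follows that $|W_n|=O_p(\sqrt{\log n})$ in every polynomial dimension. The maximum in Theorem 2 therefore has the Gaussian order of magnitude, although its distribution is not approximated by the Gaussian one.

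Assumptions 2 and 3 are of the kind used for independent data, and $\Sigma_n$ may be singular. Assumption 1 concerns the vector process and does not restrict dependence between coordinates. For $a<1$ the central limit theorem can fail already for one bounded series; see Davydov (1973).

## 5. Simultaneous confidence intervals: how many series can be covered?

Suppose that we observe $\mu+X_t$, with $\mu\in\mathbb R^d$ unknown, and let $\hat\mu$ be the sample mean. The shift does not change $\hat\Sigma_n$. Fix $\tau\in(0,1)$, and let $\hat q$ be the conditional $(1-\tau)$-quantile of the maximum norm of an $N(0,\hat\Sigma_n)$ vector. The bootstrap intervals are $\hat\mu_j\pm\hat q/\sqrt n$, $j=1,\dots,d$.

**Theorem 4.** *Let Assumptions 1–3 hold with constants independent of $n$. Let $d\le n^s$ and $n^\beta\le\ell\le n^{1-\beta}$ for fixed $s,\beta>0$. Then, for some $c>0$,*
$$\mathbb E|\hat\Sigma_n-\Sigma_n|+\mathbb E\Delta_n^*=O(n^{-c}).$$
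*If $\Delta_n\to0$, in particular if $s<2a$, the simultaneous coverage of the intervals tends to $1-\tau$. For the sequences of Theorem 2 it tends to zero.*

Above the critical dimension the bootstrap still estimates the Gaussian law consistently. A better covariance estimator would therefore not restore coverage.

As an illustration, take a stationary panel of $N$ series satisfying Assumption 1. Its quantile cross-covariances at finitely many fixed lags and levels are the means of $O(N^2)$ products of centred exceedance indicators. If the marginal quantiles are known and these products satisfy Assumption 3, Theorem 4 gives simultaneous intervals whenever $N\le n^{a-\eta}$ for some $\eta>0$.

## 6. Conclusion

Under strong mixing at rate $k^{-a}$, Gaussian approximation over hyperrectangles holds up to dimension $n^{2a}$ and in general no further, apart from logarithmic factors. Polynomial strong mixing thus supports inference on more than $n^2$ means for every $a>1$, but not on the exponentially many that $\beta$-mixing allows. We have not determined the exact logarithmic factor at the boundary or the best exponent $c$ in Theorem 1.

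## S1. An example of a process at the critical dimension

We define the process of Theorem 2. Choose $\omega=\omega_n\to\infty$ so slowly that
$$\omega\le L,\qquad \omega^3L^2n^{2a}/d\to0,$$
and put $\theta:=\omega L/(nd)$. For large $n$,
$$n\theta\le L^2/d\le\min\{n^{-2},d^{-2/3}\}.\tag{S1}$$

Let $Z$ be standard normal, and define $x_0$ and $x$ by
$$\mathbb P(|Z|>x_0)=\frac1{\omega d},\qquad (1-L^{-1})x=x_0+3L^{-1/2}.$$
Then $x_0\asymp\sqrt L$ and $x-x_0=O(L^{-1/2})$. Let $\mathcal E$ be the set of words in $\{-1,1\}^n$ whose sum exceeds $x\sqrt n$ in absolute value, and let $p_{\mathcal E}:=2^{-n}\#\mathcal E$. The binomial and normal tails are asymptotically equivalent when $x\to\infty$ and $x^3/\sqrt n\to0$ (Feller, 1968, Section VII.6). Together with Mills' ratio, this gives
$$p_{\mathcal E}\ge\frac{c_0}{\omega d}\tag{S2}$$
for some $c_0>0$ and all large $n$.

One coordinate is formed by concatenating independent pieces. With probability $1-\theta$ a piece is a *single*, that is, one fair sign. With probability $\theta$ it is a *window*, that is, a word drawn uniformly from $\mathcal E$. We take the stationary version of this renewal sequence on $\mathbb Z$.

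The mean length of a piece is $\bar\ell:=1+(n-1)\theta$. A window occupies a given interval of length $n$ with probability $\theta/\bar\ell$. Given such a window, or given a boundary between two specified consecutive times, the remaining pieces on both sides are independent and have the original distribution.

The process $(X_t)$ consists of $d$ independent copies of this coordinate.

## S2. Proofs of the results in Sections 4 and 5

Constants $C$ may change from line to line and depend only on the fixed parameters of the statement being proved. We use the classical inequalities
$$|\operatorname{Cov}(f,g)|\le4\alpha\|f\|_\infty\|g\|_\infty,\qquad|\operatorname{Cov}(f,g)|\le8\alpha^{1-2/r}\|f\|_r\|g\|_r\quad(r>2),\tag{S3}$$
where $\alpha=\alpha(\sigma(f),\sigma(g))$; see Rio (2017, Chapter 1). Under Assumptions 1 and 2 they give, for every $a'\in(1,a)$ and some constant $V$,
$$|\mathbb EX_tX_{t+k}'|\le C(1+k)^{-a'},\qquad\max_j\mathbb ES_{I,j}^2\le V\,\#I.\tag{S4}$$

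Theorem 3 is proved in Section S2.3 from Lemmas S1–S3 alone. In the proofs of Theorems 1 and 4 we use it with $a':=(1+\min\{a,2\})/2$, and we put $\gamma:=(a'-1)/4$. Suppose that $d\le n^s$ and $\#I\ge n^\beta$ for fixed $s,\beta>0$, and that $n$ is large. Apply Theorem 3 to the observations in $I$, and use the identity $\mathbb E(U-y)_+^2=2\int_y^\infty\mathbb E(U-z)_+\,dz$. For a constant $C_*\ge1$, we obtain
$$\mathbb E\big(|S_I|-C_*\sqrt{L\,\#I}\big)_+^2\le C(\#I)^{1-2\gamma},\qquad\mathbb E|S_I|^2\le CL\,\#I.\tag{S5}$$

### S2.1. Proof of Theorem 1

Put $\delta:=d/n^{2a}$. We may assume that $\delta\le1$ and, by enlarging $C$, that $n$ is large. Let $\kappa$ be the constant of Lemma S3 for $(c,s)=(1/4,4a)$. Define
$$\kappa_0:=\min\Big\{\kappa,\frac1{10},\frac\gamma2\Big\},\qquad c_1:=\min\Big\{\frac1{4+18a},\frac{\kappa_0}{6a}\Big\},$$
$$h:=\lfloor\delta^{-c_1}\rfloor,\qquad m:=h^3,\qquad\varepsilon:=Lh^{-1/8}.$$
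Since $\delta\ge n^{-2a}$,
$$m\le n^{\kappa_0},\qquad h^{2+9a}\sqrt\delta\le1.\tag{S6}$$
We shall prove $\Delta_n\le CL^{3/2}h^{-1/8}$, which gives the theorem with $c=c_1/8$. We may assume $\varepsilon\le1$, and hence $h\ge2$.

Fix $\varphi$ in the class $\Phi_\varepsilon$ of Lemma S4. Its first three derivatives are bounded in $|\cdot|_1$ by $D:=CL^2\varepsilon^{-3}$.

*Step 1: blocking and clipping.* Split $\{1,\dots,n\}$ into $m$ consecutive intervals of length $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$. The last $g:=\lfloor n/m^3\rfloor$ points of the $i$th interval form a gap, and its other points form a block $I_i$. Then
$$\sqrt n\le g\le\#I_i\le2n/m,\qquad\alpha(g)\le n^{-1/2}.$$
Clip $n^{-1/2}S_{I_i}$ at $b:=C_*\sqrt{2L/m}$, subtract the mean, and call the result $Y_i$. Put
$$T_i:=Y_1+\dots+Y_i,\qquad T_0:=0,\qquad\Gamma_i:=\mathbb EY_iY_i'.$$
We have $|Y_i|\le2b$, and the diagonal entries of $\Gamma_i$ are at most $2V/m$.

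Apply the first bound in (S5) to the blocks and the second to the gaps. As $m\le n^{\gamma/2}$, this gives
$$\big(\mathbb E|W_n-T_m|^2\big)^{1/2}\le Cm\big(n^{-\gamma}+\sqrt{L/m^3}\big)\le Cb.$$
By (S4) and the Cauchy–Schwarz inequality, $|\Sigma_n-\operatorname{Cov}(T_m)|\le C(b+b^2)$. By (S3),
$$\Big|\operatorname{Cov}(T_m)-\sum_i\Gamma_i\Big|\le16m^2b^2\alpha(g)\le16b^2.$$
Let $Z_i\sim N(0,\Gamma_i)$ be independent of each other and of the data. The preceding bounds and (S16) yield
$$|\mathbb E\varphi(W_n)-\mathbb E\varphi(T_m)|+\Big|\mathbb E\varphi(G_n)-\mathbb E\varphi\Big(\sum_iZ_i\Big)\Big|\le CDLh^{-3/2}.\tag{S7}$$

*Step 2: Lindeberg's expansion.* Define
$$\varphi_i(z):=\mathbb E\varphi(z+Z_{i+1}+\dots+Z_m),\qquad H_i:=\nabla^2\varphi_i(T_{i-1}),\qquad Q_i:=Y_iY_i'-\Gamma_i.$$
Each $\varphi_i$ satisfies the same derivative bounds as $\varphi$. The Gaussian tail bound and a union bound give $\mathbb E|Z_i|^3\le Cb^3$. Expanding $\varphi_i(T_{i-1}+Y_i)-\varphi_i(T_{i-1}+Z_i)$ around $T_{i-1}$ and summing, we obtain
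$$\mathbb E\varphi(T_m)-\mathbb E\varphi\Big(\sum_iZ_i\Big)=\sum_i\mathbb E\langle\nabla\varphi_i(T_{i-1}),Y_i\rangle+\frac12\sum_i\mathbb E\langle H_i,Q_i\rangle+O(Dmb^3).\tag{S8}$$
The remainder is at most $CDL^{3/2}h^{-3/2}$ in absolute value.

*Step 3: the first-order term.* We have $|\nabla\varphi_i|_2\le D$ and $|Y_i|_2\le2b\sqrt d$, and $Y_i$ is centred. By Lemma S1(i), the bound $g\ge n/(2h^9)$ and (S6),
$$\sum_i\big|\mathbb E\langle\nabla\varphi_i(T_{i-1}),Y_i\rangle\big|\le16mDb\sqrt d\,\alpha(g)\le CD\sqrt L\,h^{3/2+9a}\sqrt\delta\le CD\sqrt L\,h^{-1/2}.\tag{S9}$$

*Step 4: the second-order term.* Since $\varphi_i(z)=\mathbb E\varphi_{i+1}(z+Z_{i+1})$,
$$|H_{i+1}-H_i|_1\le D\big(|Y_i|+\mathbb E|Z_{i+1}|\big)\le CDb.$$
Also $|Q_i|\le8b^2$. Divide $\{1,\dots,m\}$ into $h^2$ groups of $h$ consecutive indices. Within a group $J$, replace each $H_i$ by the first Hessian of that group. This gives the pathwise bound
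$$\Big|\sum_{i\in J}\langle H_i,Q_i\rangle\Big|\le D\Big|\sum_{i\in J}Q_i\Big|+CDh^2b^3.$$

Apply Lemma S3 to $(Q_i)_{i\in J}$, in dimension $d^2\le n^{4a}$, with $p=n^{-1/4}$, uniform bound $8b^2$ and $v=64hb^4$. On the exceptional event use the bound $8hb^2$. We get
$$\mathbb E\Big|\sum_{i\in J}Q_i\Big|\le Cb^2(\sqrt{hL}+L)+16hb^2n^{-1/4}\le Cb^2L\sqrt h.$$
Summing over the groups and using $b^2\le CLh^{-3}$,
$$\Big|\sum_i\mathbb E\langle H_i,Q_i\rangle\Big|\le CD\big(h^{5/2}b^2L+h^4b^3\big)\le CDL^2h^{-1/2}.\tag{S10}$$

By (S7)–(S10), $|\mathbb E\varphi(W_n)-\mathbb E\varphi(G_n)|\le CL^4\varepsilon^{-3}h^{-1/2}$. Lemma S4 now gives
$$\Delta_n\le C\big(\varepsilon\sqrt L+L^4\varepsilon^{-3}h^{-1/2}\big)\le CL^{3/2}h^{-1/8}.\qquad\square$$

### S2.2. Proof of Theorem 2

Let $(\xi_t)$ be one coordinate of the process of Section S1, and let $n$ be large.

*Step 1: mean and variance.* Given the positions of the pieces, their contents are independent and symmetric. Hence $\xi_t$ is centred. For $t\ne t'$, $|\mathbb E\xi_t\xi_{t'}|$ is at most the probability that $t$ lies in a window, which is at most $n\theta$. Statement 2 follows from (S1).

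*Step 2: mixing at lags below $3n$.* Let $p:=(n-1)\theta/\bar\ell\le n\theta$ be the probability that a window contains both $0$ and $1$. The law of $(\xi_t)$ is
$$(1-p)P_0+pP_1,$$
where $P_0$ is the law given a boundary between $0$ and $1$, and $P_1$ is the law given no such boundary. Under $P_0$, the past $(\xi_t)_{t\le0}$ and the future $(\xi_t)_{t\ge1}$ are independent.

Fix an interval $J$ of length $n$ containing $0$ and $1$. Given a boundary between $0$ and $1$, consider the event that all times in $J$ are singles and that their signs form a word in $\mathcal E$. Its conditional probability is $(1-\theta)^np_{\mathcal E}\ge p_{\mathcal E}/2$. Given this event as well, the sign sequence has exactly the law that it has given a window at $J$. Averaging over $J$ shows that $P_1\le(2/p_{\mathcal E})P_0$. The density $\psi:=dP_1/dP_0$ therefore satisfies
$$\int\psi^2\,dP_0\le2/p_{\mathcal E}.$$

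Let $f$ and $g$ be square-integrable functions of the past and of the future, respectively. Subtract constants so that both have mean zero under $P_0$. Write $\|\cdot\|$ for the norm of $L^2(P_0)$, and put $z:=p\|\psi\|$. Since $\|fg\|=\|f\|\|g\|$, the Cauchy–Schwarz inequality gives
$$|\operatorname{Cov}(f,g)|=\Big|p\int fg\,dP_1-p^2\int f\,dP_1\int g\,dP_1\Big|\le(z+z^2)\|f\|\|g\|.$$
Moreover $\operatorname{Var}f\ge(1-p)\|f\|^2$, and likewise for $g$. So the maximal correlation between past and future is at most $(z+z^2)/(1-p)$. By (S2) and the choice of $\omega$,
$$z\le C\omega^{3/2}Ld^{-1/2}=o(n^{-a}).$$

For independent pairs of $\sigma$-fields $(\mathcal A_j,\mathcal B_j)$, the maximal correlation between $\bigvee_j\mathcal A_j$ and $\bigvee_j\mathcal B_j$ is the largest of the individual maximal correlations. This is the Csáki–Fischer theorem; see Bradley (2007, Theorem 6.1). Maximal correlation dominates the strong mixing coefficient, so the vector process has $\alpha(1)=o(n^{-a})$. This proves statement 1 for $k<3n$.

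*Step 3: mixing at larger lags.* The list of signs from time $t$ to the end of the current piece is a Markov chain. From any state, with probability at least $1-n\theta$, all pieces started in the next $n$ steps are singles. The state after $n$ steps is then one fresh fair sign. By Doeblin's coupling, the $k$-step transition law is within $(n\theta)^{\lfloor k/n\rfloor}$ of the stationary law in total variation. For the $d$ independent chains and $i:=\lfloor k/n\rfloor\ge3$, (S1) gives
$$\alpha(k)\le d(n\theta)^i\le d^{-i/3}\le n^{-2ai/3}\le\{(i+1)n\}^{-a}\le k^{-a}.$$

*Step 4: separation of the two laws.* Put $y_n:=x_0+L^{-1/2}$. Then $y_n\ge\sigma_nx_0$, so $\mathbb P(|G_n|>y_n)\le1/\omega$.

For an integer $0\le u\le n/L$, let $F_u$ be the event that a window occupies $\{1-u,\dots,n-u\}$ and is followed by $u$ singles. These events are disjoint, and each has probability $\theta(1-\theta)^u/\bar\ell\ge\theta/4$.

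Condition on $F_u$ and on the sum $w$ of that window. Its signs are in uniformly random order. Hence $\sum_{t=1}^n\xi_t$ has conditional mean $w(1-u/n)$. Its conditional variance is at most $2u\le2n/L$, because the $u$ omitted signs and the $u$ added signs each contribute at most $u$. By Chebyshev's inequality, with conditional probability at least $1/2$,
$$n^{-1/2}\Big|\sum_{t=1}^n\xi_t\Big|>(1-L^{-1})x-2L^{-1/2}=y_n.$$
Each coordinate of $W_n$ thus exceeds $y_n$ in absolute value with probability at least $n\theta/(8L)=\omega/(8d)$. By independence, $\mathbb P(|W_n|\le y_n)\le e^{-\omega/8}\to0$. $\square$

### S2.3. Proof of Theorem 3

Assumption 2 gives
$$\mathbb E(|X_t|-y)_+\le2Bd\,e^{-y/B},\qquad y\ge0.\tag{S11}$$
For $x>n^2$, it follows that $\mathbb E(|S_n|-x)_+\le2Bnx^{s/2}e^{-\sqrt x/B}$, which suffices. We may therefore assume that $\sqrt n\le x\le n^2$ and, by enlarging $C$, that $n$ is large.

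*Step 1: scales.* Put
$$\eta:=\frac{a-a'}{8a},\qquad c:=\min\Big\{1,\frac{a-a'}{10}\Big\},\qquad p:=x^{-a'}n^{-c}.$$
Let $\kappa$ and $C_1$ be the constants of Lemma S3 for $(c,s+2a+1)$. Decrease $\kappa$ so that $\kappa\le\eta$, and set $M:=\lfloor n^\kappa\rfloor$. Let $k_*$ be the least integer $k\ge0$ with $nM^{-k}\le xn^{-\eta}$. Then $k_*\le2/\kappa+1$, so the number of scales is bounded.

For $0\le k\le k_*$, define $\lambda_k:=nM^{k-k_*}$ and $\ell_k:=\lceil\lambda_k\rceil$. If $k_*\ge1$, minimality gives $\lambda_0\ge xn^{-2\eta}\ge1$, and hence
$$\alpha(\ell_k)\le Ax^{-a}n^{2a\eta}\le Ax^{-a'}n^{-(a-a')/4}\le pn^{-c}.\tag{S12}$$
In all cases $\ell_k\le2\lambda_k$, and $\ell_{k+1}\le M\ell_k$ for $k<k_*$. Define
$$b_0:=(s+2a)B\ell_0L,\qquad b_{k+1}:=2C_1\big(\sqrt{V\ell_{k+1}L}+2b_kL\big),$$
$$e_k:=\lambda_k^{-1}\sup_{\#I\le\ell_k}\mathbb E(|S_I|-b_k)_+.$$
By (S11), $e_0\le4Bn^{-2a}\le4Bx^{-a'}$.

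*Step 2: recursion.* Let $\#I\le\ell_{k+1}$. Cut $I$ into at most $M$ consecutive intervals $J$ of length $\ell_k$, the last possibly shorter. Let $U_J$ be $S_J$ clipped at $b_k$. Then $|S_J-U_J|=(|S_J|-b_k)_+$. Since $S_J$ is centred, $U:=\sum_J(U_J-\mathbb EU_J)$ satisfies
$$\mathbb E|S_I-U|\le2M\lambda_ke_k.$$

Apply Lemma S3 separately to the odd and to the even intervals. Its mixing condition holds by (S12). The summands are bounded by $2b_k$, and (S4) allows $v=V\ell_{k+1}$. As $p\ge n^{-2a-1}$, we obtain $\mathbb P(|U|>b_{k+1})\le4p$. Since always $|U|\le2Mb_k$,
$$e_{k+1}\le2e_k+8pb_k/\lambda_k.$$
By induction $b_k\le(CL)^{k+1}\lambda_k$, so the last term is at most $x^{-a'}$ for large $n$. Thus $e_{k_*}\le Cx^{-a'}$, that is,
$$\mathbb E(|S_n|-b_{k_*})_+\le Cnx^{-a'}.$$

*Step 3: the final clipping level.* Unrolling the recursion for $b_k$ gives
$$b_{k_*}\le2C_1\sqrt{VnL}+(CL)^{k_*+1}\big(\sqrt{n/M}+xn^{-\eta}\big).$$
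The second term is at most $x/2$ for large $n$. Hence $b_{k_*}\le x$ when $x\ge4C_1\sqrt{VnL}$, and the theorem follows. $\square$

### S2.4. Proof of Theorem 4

Let $U_i$ be $\ell^{-1/2}B_i$ clipped at $C_*\sqrt L$. By (S5),
$$\mathbb E|\ell^{-1}B_iB_i'-U_iU_i'|\le C\sqrt L\,\ell^{-\gamma}.$$
The vectors $L^{-1}(U_iU_i'-\mathbb EU_iU_i')$ are centred and uniformly bounded. They satisfy Assumption 1, because $(k-1)\ell+1\ge k$. Their dimension $d^2$ is at most a fixed power of $m$. Applying Theorem 3 to them, we find
$$\mathbb E\Big|\frac1n\sum_{i=1}^m(B_iB_i'-\mathbb EB_iB_i')\Big|\le C\big(L^{3/2}m^{-1/2}+\sqrt L\,\ell^{-\gamma}\big).$$
Centring by $\bar B$ subtracts $(m/n)\bar B\bar B'$, whose expected norm is at most $CL/m$ by (S5).

At lag $k\ge0$, at most $\min\{n,mk\}+\ell$ pairs $(t,t+k)$ fail to lie in a common block. By (S4), and since $a'<2$,
$$\Big|\frac1n\sum_{i=1}^m\mathbb EB_iB_i'-\Sigma_n\Big|\le C(\ell^{1-a'}+\ell/n).$$
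Together these bounds give $\mathbb E|\hat\Sigma_n-\Sigma_n|=O(n^{-c_2})$ for some $c_2>0$. By Lemma S4 with $\varepsilon=n^{-c_2/3}$, we get $\mathbb E\Delta_n^*=O(Ln^{-c_2/3})$. This proves the first assertion.

Let $F$ be the distribution function of $|G_n|$, which is continuous by Assumption 3. Then $|F(\hat q)-(1-\tau)|\le\Delta_n^*$, so $F(\hat q)\to1-\tau$ in probability. The coverage event $\{|W_n|\le\hat q\}$ satisfies
$$\{F(|W_n|)<F(\hat q)\}\subset\{|W_n|\le\hat q\}\subset\{F(|W_n|)\le F(\hat q)\}.$$
If $\Delta_n\to0$, then $F(|W_n|)$ converges in law to the uniform distribution, and the coverage tends to $1-\tau$. For the sequences of Theorem 2, $F(|W_n|)\to1$ in probability, and the coverage tends to zero. $\square$

### S2.5. Auxiliary lemmas

We first state the lemmas and then prove them. For $\sigma$-fields $\mathcal A_1,\dots,\mathcal A_K$ and an interval $J$, put $\mathcal A_J:=\bigvee_{i\in J}\mathcal A_i$. Call these $\sigma$-fields *$\alpha$-separated* if $\alpha(\mathcal A_{[1,i]},\mathcal A_{[i+1,K]})\le\alpha$ for every $i<K$.

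**Lemma S1.** *Suppose that $\alpha(\mathcal A,\mathcal B)\le\alpha$.*

*(i) If the random vectors $\xi$ and $\zeta$ are $\mathcal A$- and $\mathcal B$-measurable, respectively, with $|\xi|_2\le b_1$ and $|\zeta|_2\le b_2$, then $\sum_j|\operatorname{Cov}(\xi_j,\zeta_j)|\le8\alpha b_1b_2$.*

*(ii) For each $p\in(0,1]$ there are $H\in\mathcal A$ and $H'\in\mathcal B$, each of probability at least $1-p$, such that $|\mathfrak r(E,F)|\le8\alpha/p$ for all $E\in\mathcal A$ and $F\in\mathcal B$ with $E\subset H$ and $F\subset H'$.*

**Lemma S2.** *Let $\mathcal A_1,\dots,\mathcal A_K$ be $\alpha$-separated and let $p\in(0,1]$. There is an event $H$ with $\mathbb P(H)\ge1-p$ and the following property. If $u\ge0$ is an integer, $J_1<\dots<J_{2^u}$ are adjacent intervals, and $E_i\in\mathcal A_{J_i}$ have probability at most $q$, then*
$$\mathbb P(H\cap E_1\cap\dots\cap E_{2^u})\le q\,(q+8K^3\alpha/p)^u.$$

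**Lemma S3.** *For $c\in(0,1]$ and $s>0$ there are positive constants $\kappa,C_1,n_0$ with the following property. Let $n\ge n_0$, $K\le n^\kappa$ and $p\in(0,1]$, and let $\mathcal A_1,\dots,\mathcal A_K$ be $pn^{-c}$-separated. Let $\xi_i$ be centred, $\mathcal A_i$-measurable vectors of dimension at most $n^s$. If $|\xi_i|\le b$ and $\max_j\sum_i\mathbb E\xi_{ij}^2\le v$, with $b,v>0$, then*
$$\mathbb P\Big(\Big|\sum_{i=1}^K\xi_i\Big|>C_1(\sqrt{vL}+bL)\Big)\le p+n^{-s}.$$

The last lemma collects standard tools from Chernozhukov, Chetverikov and Kato (2013, 2017). For a sufficiently large universal constant $C_0$, let $\Phi_\varepsilon$ be the class of $C^3$ functions $\varphi:\mathbb R^d\to[0,1]$ with
$$\sup_z|\nabla^k\varphi(z)|_1\le C_0\varepsilon^{-k}\{\log(3d)\}^{k-1},\qquad k=1,2,3.\tag{S13}$$
We use Nazarov's inequality (Lemma A.1 of the 2017 paper): if $\tilde G$ is a centred Gaussian vector in $\mathbb R^{2d}$ with variances at least $\sigma_0^2$, then, for all $y\in\mathbb R^{2d}$ and $\varepsilon>0$,
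$$\mathbb P\Big(0<\max_j(\tilde G_j-y_j)\le\varepsilon\Big)\le C(\sigma_0)\,\varepsilon\sqrt{\log(3d)}.\tag{S14}$$

**Lemma S4.** *Let $G$ be a centred Gaussian vector in $\mathbb R^d$ with variances at least $\sigma_0^2$. For any random vector $U$ and any $\varepsilon>0$,*
$$\Delta(U,G)\le C(\sigma_0)\,\varepsilon\sqrt{\log(3d)}+\sup_{\varphi\in\Phi_\varepsilon}|\mathbb E\varphi(U)-\mathbb E\varphi(G)|.\tag{S15}$$
*For any centred Gaussian vectors $G,G'$ and any $\varphi\in\Phi_\varepsilon$,*
$$|\mathbb E\varphi(G)-\mathbb E\varphi(G')|\le\tfrac12\sup_z|\nabla^2\varphi(z)|_1\,|\operatorname{Cov}(G)-\operatorname{Cov}(G')|.\tag{S16}$$

**Proof of Lemma S1.** Grothendieck's theorem (Pisier, 2012, Theorem 2.1) states that a bounded bilinear form $\Lambda$ on a product of two real spaces of continuous functions on compact sets satisfies
$$|\Lambda(f,g)|\le K_G\|\Lambda\|\,\mu(f^2)^{1/2}\nu(g^2)^{1/2}$$
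for some positive linear functionals with $\mu(1)=\nu(1)=1$. Here $K_G<2$. The algebras $L^\infty(\mathcal A)$ and $L^\infty(\mathcal B)$ are isometrically isomorphic to such spaces. By (S3), covariance is a bilinear form of norm at most $4\alpha$ on them. Hence
$$|\operatorname{Cov}(f,g)|\le8\alpha\,\mu(f^2)^{1/2}\nu(g^2)^{1/2}.\tag{S17}$$
Summing over coordinates and using the Cauchy–Schwarz inequality proves (i).

For (ii), call $E\in\mathcal A$ heavy if $\mu(1_E)>\mathbb P(E)/p$. Heavy events have positive probability, so a maximal disjoint family of them is countable. Every finite subfamily has total probability at most $p\mu(1)=p$, and therefore so does the whole family. Let $H$ be the complement of its union. By maximality, $H$ contains no heavy event. Define $H'$ from $\nu$ in the same way, and apply (S17) to $1_E$ and $1_F$. $\square$

**Proof of Lemma S2.** For every interval in $\{1,\dots,K\}$ and every division of it into a left and a right part, apply Lemma S1(ii) to the two parts, with $p/K^3$ in place of $p$. There are at most $K^3/2$ such divisions. Let $H_J\in\mathcal A_J$ be the intersection of all events obtained from divisions of subintervals of $J$, including $J$ itself. Then $H:=H_{[1,K]}$ has probability at least $1-p$ and is contained in every $H_J$.

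Put $r:=8K^3\alpha/p$ and $q_u:=q(q+r)^u$. We show by induction on $u$ that $\mathbb P(H_J\cap\bigcap_iE_i)\le q_u$, where $J=\bigcup_iJ_i$. The case $u=0$ is immediate.

Given $2^{u+1}$ intervals, divide $J$ into the union $J'$ of the first $2^u$ and the union $J''$ of the rest. Let $E\in\mathcal A_{J'}$ be the intersection of $H_{J'}$, the first $2^u$ events $E_i$, and the left event supplied by Lemma S1(ii) for this division. Define $F\in\mathcal A_{J''}$ analogously. Both have probability at most $\min\{q,q_u\}$, and $H_J\cap\bigcap_iE_i\subset E\cap F$. Since $\mathfrak r(E,F)\le r$,
$$\mathbb P(E\cap F)\le\mathbb P(E)\mathbb P(F)+r\{\mathbb P(E)\mathbb P(F)\}^{1/2}\le(q+r)q_u.\qquad\square$$

**Proof of Lemma S3.** Put $\alpha:=pn^{-c}$. Choose an integer $u$ with $uc/2\ge2s+2$, and set $\kappa:=\min\{c/10,2^{-u}\}$.

First fix a coordinate $j$ and an interval $J$. Let
$$\lambda:=\min\{1/b,\sqrt{L/v}\},\qquad M_i:=\mathbb E(e^{\lambda\xi_{ij}}\mid\mathcal A_{[1,i-1]}).$$
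Then $\mathbb EM_i\le1+\lambda^2\mathbb E\xi_{ij}^2$. Applying (S3) to $e^{\lambda\xi_{ij}}$ and the sign of $M_i-\mathbb EM_i$ gives $\mathbb E|M_i-\mathbb EM_i|\le4e\alpha$. Since $\log M_i\le M_i-1$, Markov's inequality shows that, outside an event of probability $11K\alpha$,
$$\sum_{i\in J}\log M_i\le\lambda^2v+1\le2L.$$
The product $\prod_{i\in J}(e^{\lambda\xi_{ij}}/M_i)$ has mean one, so it exceeds $n$ with probability at most $1/n$. With $y:=3(\sqrt{vL}+bL)\ge3L/\lambda$, we conclude that
$$\mathbb P\Big(\sum_{i\in J}\xi_{ij}>y\Big)\le q:=n^{-1}+11K\alpha.$$
For large $n$, we have $q+8K^3\alpha/p\le n^{-c/2}$.

Now suppose that $\sum_{i\le K}\xi_{ij}>2^u(y+b)$. Starting from $i=1$, end an interval each time its sum first exceeds $y$. Each such sum is at most $y+b$, so the procedure yields at least $2^u$ adjacent intervals with sums above $y$. There are at most $K^{2^u}\le n$ possibilities for the first $2^u$ of them. With the event $H$ of Lemma S2,
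$$\mathbb P\Big(H\cap\Big\{\sum_{i\le K}\xi_{ij}>2^u(y+b)\Big\}\Big)\le n\cdot n^{-uc/2}\le n^{-2s-1}.$$
The same event $H$ serves for every coordinate and both signs. Summing over these and adding $\mathbb P(H^c)\le p$ proves the lemma with $C_1=2^{u+2}$. $\square$

**Proof of Lemma S4.** By monotone convergence it suffices to treat bounded rectangles. With $\tilde z:=(z,-z)$, such a rectangle has the form $\{z:f(z)\le0\}$, where $f(z)=\max_{j\le2d}(\tilde z_j-y_j)$. Put $t:=2\log(3d)/\varepsilon$ and
$$f_t(z):=t^{-1}\log\sum_je^{t(\tilde z_j-y_j)}.$$
Then $f\le f_t\le f+\varepsilon/2$, and differentiation gives $|\nabla^kf_t|_1\le Ct^{k-1}$ for $k=1,2,3$.

Let $\chi$ be a fixed smooth non-increasing function equal to one on $(-\infty,1/2]$ and to zero on $[1,\infty)$. Both $\chi(f_t/\varepsilon)$ and $\chi(1+f_t/\varepsilon)$ satisfy (S13), and
$$1_{\{f\le-\varepsilon\}}\le\chi(1+f_t/\varepsilon)\le1_{\{f\le0\}}\le\chi(f_t/\varepsilon)\le1_{\{f\le\varepsilon\}}.$$
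Taking expectations and using (S14) proves (S15).

For (S16), take $G$ and $G'$ independent, differentiate $\mathbb E\varphi(\sqrt r\,G+\sqrt{1-r}\,G')$ in $r\in(0,1)$, and use Gaussian integration by parts. $\square$
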